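# Binding Thresholds and Dimer-Dimer Scattering in the Non-Integrable sinh-cosh Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two species of one-dimensional fermions with the sinh-cosh interaction, when the like-particle coupling $s'$ differs from the unlike-particle coupling $s$. Dimer-dimer scattering in this non-integrable regime has been computed numerically at $s=1.5$, where one tetramer resonance was found near $s'=0.9$. Here we treat the regime analytically. We prove that a trimer exists exactly when $s'<s$, and we give explicit two-sided bounds on the tetramer threshold. For large $s$ at fixed $s-s'$, we obtain the dimer-dimer scattering amplitude, scattering length and tetramer energies in closed form, with errors of order $s^{-2}$. The tetramers appear in a ladder of resonances at $s'=s-(n+\frac12)(1+\frac1{4s})+O(s^{-2})$, $n=0,1,2,\dots$

## 1 Introduction

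Ultracold atoms in tight waveguides realize one-dimensional (1D) quantum systems with adjustable interactions. When two fermionic species pair up, the low-energy properties of the gas are set by collisions between dimers. For equal masses and contact forces this four-body problem is integrable, and the dimer-dimer scattering length is half the atom-atom one [1, 2].

Breaking integrability can create new bound states. A mass imbalance produces a trimer [3]. A weak three-body attraction binds bosonic clusters of unequal size or makes them resonate [4, 5]. In these examples the integrable system already has an infinite cluster-cluster scattering length. Two identical dimers have a finite one, so binding them requires a finite departure from integrability.

A convenient setting for this question is the sinh-cosh model, which is integrable when its couplings $s$ and $s'$ are equal [6, 7]. Wang, Hu and Liu [8] recently solved its four-body problem numerically in the adiabatic hyperspherical representation, including $s'\neq s$. At $s=1.5$ they found a trimer channel at $s'=0.9$, and a divergence of the dimer-dimer scattering length near the same value. We know of no analytical results for these quantities when $s'\ne s$.

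In this work, we derive three such results.

1. For every $s>0$ and $s'\ge0$, a trimer exists if and only if $s'<s$.
2. A tetramer exists if and only if $s'(s'+1)<g_c(s)$, where $s^2-1<g_c\le s^2+1/(s-1)$ for $s\ge2$. The lower bound holds for all $s>1$. At $s=1.5$ the threshold lies in $0.77<s'<1.24$.
3. For large $s$ and bounded $s-s'$, two dimers scatter as in an explicit Morse potential, up to errors $O(s^{-2})$. This gives the amplitude, the scattering length, the tetramer energies and the resonance positions, Eqs. (23)–(26).

We use several established ideas: the kernel identity of Calogero-Sutherland models [9, 10], Aomoto's integration by parts for Selberg-type integrals [11], and adiabatic bounds on phase shifts [12]. Exponential effective potentials also arise in the Toda limit of the one-component model [13]. The main new ingredient is a cross-ratio representation that reduces four-body energy bounds to inequalities in one variable.

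## 2 Theory

### 2.1 Cross-ratio coordinate

We place two identical fermions at $x_1,x_2$ and two of the other species at $y_1,y_2$, with $\hbar$, the mass and the interaction range set to one. By antisymmetry, it suffices to consider real wave functions on $x_1<x_2$, $y_1<y_2$ that vanish on the boundary. Define

$$a=x_1-y_1,\quad b=x_2-y_2,\quad R=\frac{x_2+y_2-x_1-y_1}{2},\quad \xi=\frac{b-a}2,\quad \eta=\frac{a+b}2 .$$

The relative kinetic energy is $-\frac12\nabla^2$ in the coordinates $(R,\xi,\eta)$, and the domain is $|\xi|<R$. The like-particle distances are $R\pm\xi$. The unlike-particle separations are $a$, $b$ and $R\pm\eta$.

With $p=\cosh2R$, $q=\cosh2\xi$ and $r=\cosh2\eta$, we introduce the cross ratio

$$w=\frac{\cosh a\cosh b}{\cosh(R+\eta)\cosh(R-\eta)}=\frac{q+r}{p+r}\in(0,1),\qquad v=\frac w{1-w},\tag{1}$$

and three non-negative weights whose sum is one,

$$\omega_0=\frac{2(qr+1)}{(q+r)^2},\qquad \omega_1=\frac{r^2-1}{(q+r)^2},\qquad \omega_2=\frac{q^2-1}{(q+r)^2}.\tag{2}$$

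Then $\operatorname{sech}^2a+\operatorname{sech}^2b=2\omega_0$, and

$$\begin{aligned}
A&\equiv\sum_\pm\operatorname{csch}^2(R\pm\xi)=\frac{4(pq-1)}{(p-q)^2}=2v\,\omega_0+4v(1+v)\,\omega_2,\\
J&\equiv\sum_\pm\operatorname{sech}^2(R\pm\eta)=\frac{4(pr+1)}{(p+r)^2}=2w\,\omega_0+4w(1-w)\,\omega_1,\\
Y&\equiv\frac{p^2-1}{(p+r)^2}=(1-w)\,\omega_0+(1-w)^2\omega_1+\omega_2 .
\end{aligned}\tag{3}$$

### 2.2 The sinh-cosh potential

Like particles interact through $g\operatorname{csch}^2$ and unlike particles through $-G\operatorname{sech}^2$. We write

$$G=s(s+1),\qquad g=s'(s'+1),\qquad \Delta=G-g,\qquad \delta=s-s',$$

with $s>0$ and $s'\ge0$. The four-body Hamiltonian is

$$H=-\tfrac12\nabla^2+gA-G(2\omega_0+J).\tag{4}$$

The ground-state dimer has wave function $\operatorname{sech}^s a$ and energy $-s^2$. For $s\ge1$ its excitation gap is $2s-1$. We write $Q[\psi]=\langle\psi,(H+2s^2)\psi\rangle$. Lower bounds on $Q$ need only be checked for smooth, compactly supported $\psi$, since these form a core.

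By the HVZ theorem [14], the continuum begins at the lowest breakup energy. For $s\ge1$ this is the dimer-dimer threshold $-2s^2$. To see this, we bound the energy $E_3$ of two like fermions and one unlike particle by dropping the repulsion and the kinetic energy of the unlike particle. The two fermions then fill the levels $-\ell^2/2$ and $-(\ell-1)^2/2$, where $\ell(\ell+1)=2G$. Since $\ell>s+\frac14$, we get $E_3\ge-2G+2\ell-\frac12>-2s^2$. Hence a tetramer, meaning a level below the continuum, exists exactly when $Q$ takes negative values.

Let $\Phi\propto(q+r)^{-s}\propto\operatorname{sech}^sa\operatorname{sech}^sb$ be normalized on the $(\xi,\eta)$ plane. At energy $-2s^2+k^2/2$ below the inelastic thresholds, the phase shift $\vartheta$ is defined as usual. It is read from the stationary solution that approaches $\Phi\sin(kR+\vartheta)$ at large $R$, with a remainder that decays exponentially in mean square together with its gradient. In the conventions of Ref. [8],

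$$\mathcal S(k)=-e^{2i\vartheta},\qquad a_D(k)=-\frac{\tan\vartheta}{k},\qquad a_D=\lim_{k\to0}a_D(k).$$

For $s'=s\ge1$ it is known that [7, 8]

$$a_D=\tfrac12\left[\gamma+s^{-1}+\psi^{(0)}(2s+1)\right],\tag{5}$$

where $\gamma$ is Euler's constant and $\psi^{(0)}$ is the digamma function.

Our four-body bounds all come from completing a square. Given continuous, piecewise smooth functions $F_0,F_1,F_2$ of $w$, define a vector field with $(R,\xi,\eta)$ components

$$\mathbf X=\left(\frac{2F_0\sinh2R}{p+r},\ -\frac{2F_2\sinh2\xi}{q+r},\ -\frac{2F_1\sinh2\eta}{q+r}\right).$$

With a dot denoting $w\,d/dw$, direct differentiation gives

$$\begin{aligned}
\nabla\cdot\mathbf X&=JF_0-4Y\dot F_0-2\omega_0(F_1+F_2)-4(1-w)\omega_1\dot F_1-4\omega_2\dot F_2,\\
|\mathbf X|^2&=4\left(YF_0^2+\omega_1F_1^2+\omega_2F_2^2\right).
\end{aligned}\tag{6}$$

Integrating by parts and using Eq. (3), we obtain

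$$Q[\psi]=\tfrac12\|\nabla\psi-\mathbf X\psi\|^2+\int\mathcal E\,\psi^2,\qquad \mathcal E=2(\omega_0e_0+\omega_1e_1+\omega_2e_2),\tag{7}$$

where the $e_i$ depend on $w$ alone:

$$\begin{aligned}
e_0&=gv-Gw-s-\tfrac12wF_0+(1-w)(\dot F_0-F_0^2)+\tfrac12(F_1+F_2),\\
e_1&=s^2-(2G+F_0)w(1-w)+(1-w)^2(\dot F_0-F_0^2)+(1-w)\dot F_1-F_1^2,\\
e_2&=s^2+2gv(1+v)+\dot F_0-F_0^2+\dot F_2-F_2^2 .
\end{aligned}\tag{8}$$

One family will be used twice:

$$F_0=\kappa v,\qquad F_1=s-\zeta w,\qquad F_2=s+\zeta v,\qquad \zeta=\frac{G+g}{2s-1}.\tag{9}$$

For this family Eq. (8) becomes

$$\begin{aligned}
e_0&=(\kappa-\Delta)w+\left[s\zeta-\kappa^2+\tfrac12(\kappa-\Delta)\right]vw,\\
e_1&=(\kappa-\Delta)w(1-w)+(2s\zeta-\zeta^2-\kappa^2)w^2,\\
e_2&=(\kappa-\Delta)v(1+v)+(2s\zeta-\zeta^2-\kappa^2)v^2 .
\end{aligned}\tag{10}$$

## 3 Results

### 3.1 Trimer threshold

Consider three particles at $x_1<x_2$ and $y$, with relative Hamiltonian $H_3$. Its continuum begins at $-s^2$. We first construct a positive solution at this energy for $s'=s$. Put $x=x_2-x_1$ and

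$$\Psi_3=\int_{x_1}^{x_2}K\,dt,\qquad K=\left[\frac{\sinh(t-x_1)\sinh(x_2-t)\cosh(t-y)}{\sinh x\,\cosh(x_1-y)\cosh(x_2-y)}\right]^s .$$

Following Refs. [9, 10], assign masses $m_j=1,1,1,-1$ to $x_1,x_2,y,t$. Each pair then contributes to $K$ a sinh or cosh raised to the power $-sm_jm_k$. Let $\tau_{jk}=-\tau_{kj}$ be the corresponding coth or tanh. These satisfy $\tau'=1-\tau^2$ and $\tau_{jk}\tau_{jl}+\tau_{kj}\tau_{kl}+\tau_{lj}\tau_{lk}=1$, so

$$\sum_j\frac{\partial_j^2K}{m_jK}=\sum_{j<k}(m_j+m_k)\left[s^2m_jm_k\tau_{jk}^2+s(\tau_{jk}^2-1)\right]+2s^2\sum_{j<k<l}m_jm_km_l .$$

The right side equals $2s^2$ plus twice the three-body potential at $s'=s$. Thus $(H_3+s^2)K=-\frac12\partial_t^2K$.

For $s>2$ the endpoint terms of the $t$ integral vanish, and $(H_3+s^2)\Psi_3=0$. After rescaling $t$ to a fixed interval, $\Psi_3$ and its derivatives are analytic in $s$. The equation therefore holds for all $s>0$.

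Now let $s'$ be arbitrary. For Lipschitz $f$ of compact support in $x>0$,

$$\langle f\Psi_3,(H_3+s^2)f\Psi_3\rangle=\tfrac12\int|\nabla f|^2\Psi_3^2-\Delta\int\operatorname{csch}^2x\;f^2\Psi_3^2 .\tag{11}$$

If $s'\ge s$, this is non-negative, and there is no trimer.

For $s'<s$ we use $\sinh(t-x_1)\sinh(x_2-t)\le\frac12\sinh x\tanh(x/2)$, which gives

$$\Psi_3\le C\min(x,1)^{s+1}\,e^{-s\min_j|x_j-y|}.$$

Take $f=1$ for $2/L\le x\le L$, falling linearly to zero at $x=1/L$ and $x=2L$. A distant cutoff in $y$ costs arbitrarily little. The first term of Eq. (11) is then $O(1/L)$, while the second stays below a negative constant.

Hence **a trimer exists if and only if $s'<s$**. The trimer channel seen at $(s,s')=(1.5,0.9)$ in Ref. [8] opens exactly at the integrable point.

### 3.2 Tetramer threshold

Let $s>1$. Since $Q$ increases with $g$, a tetramer exists exactly when $g<g_c(s)\equiv\inf\{g\ge0:Q\ge0\}$.

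**Absence of binding.** Take $\kappa=\Delta$ in Eq. (10), and note that $\zeta-s=(3s-\Delta)/(2s-1)$. All three $e_i$ are non-negative if

$$\Delta^2+\left(\frac{3s-\Delta}{2s-1}\right)^2\le s^2 .\tag{12}$$

Indeed, Eq. (12) says $\Delta^2\le\zeta(2s-\zeta)$. It also forces $\zeta\ge s$, so that $\Delta^2\le s\zeta$.

For $\Delta=s-1/(s-1)$, set $M=2s(s-1)$. Then Eq. (12) reads $(M+1)^2\le(2M+1)(M-1)$, which holds for $M\ge4$. Therefore $g_c\le s^2+1/(s-1)$ for $s\ge2$.

**Binding.** As a trial state we use a power of the Cauchy determinant,

$$\Psi_C=\left[\det\operatorname{sech}(x_i-y_j)\right]^s\propto\Phi\,(1-w)^s .$$

Its logarithmic gradient $\mathbf X_C$ has $F_0=sv$, $F_1=s(1+w)$ and $F_2=s(1+v)$. At $g=s(s-1)$, Eq. (8) gives $e_0=e_2=0$ and $e_1=-4s^2w$.

Write $\langle\cdot\rangle=\int(\cdot)\Psi_C^2$. A smooth cutoff at $R\sim L$ costs $O(1/L)$ in energy. So a tetramer exists whenever

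$$(g-s^2+s)\langle A\rangle<8s^2\langle w\omega_1\rangle .\tag{13}$$

To bound the ratio of these integrals, we apply $\langle\nabla\cdot\mathbf X+2\mathbf X\cdot\mathbf X_C\rangle=0$ to fields with a single nonzero $F_i=f$. By Eq. (6),

$$\begin{gathered}
\tfrac12\langle\omega_0f\rangle=\langle\omega_1[2s(1+w)f-(1-w)\dot f]\rangle=\langle\omega_2[2s(1+v)f-\dot f]\rangle,\\
\langle Jf\rangle=4\langle Y(\dot f-2svf)\rangle .
\end{gathered}\tag{14}$$

We take $f=w$ or $f=v$. For $s>1$ all integrands are bounded by $C\Phi^2w$, which is integrable, and the boundary terms vanish. Define

$$\begin{gathered}
(S_0,S_1,S_2)=\langle\omega_1\,(v,\,w,\,w^2)\rangle,\qquad (T_0,T_1,T_2)=\langle\omega_2\,(v+v^2,\,v,\,w)\rangle,\\
m_v=\tfrac12\langle\omega_0v\rangle,\qquad m_w=\tfrac12\langle\omega_0w\rangle .
\end{gathered}$$

The first line of Eq. (14) gives

$$m_v=(4s-1)S_0-2sS_1=(2s-1)T_0,\qquad m_w=(2s-1)S_1+(2s+1)S_2=2sT_1-T_2 .\tag{15}$$

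In particular, $\langle A\rangle=4m_v+4T_0=8sT_0$. The second line, with $f=v$, gives

$$(4s-1)(m_v-m_w)+(2s+1)S_2+(2s-1)T_0=2m_w+S_1+2sT_1 .$$

By Eq. (15), this reduces to $2(m_v-m_w)=S_1+T_1$.

Normalize $S_1=1$ and write $T_0=1+\mu$. Then $(2s-1)\mu=(4s-1)(S_0-1)>0$. Since $T_2\le T_1$, we have $T_1\le m_w/(2s-1)$, and hence

$$2(2s-1)(1+\mu)=1+T_1+2m_w\le4s+\frac{(4s-1)(2s+1)}{2s-1}S_2 .$$

The Cauchy-Schwarz inequality $S_1^2\le S_0(S_1-S_2)$ gives $S_2\le1-1/S_0$. Substituting and dividing by $\mu$, we find

$$4s-2\le\frac2\mu+\frac{(4s-1)(2s+1)}{(2s-1)\mu+4s-1}.\tag{16}$$

The right side decreases with $\mu$. At $\mu=1/(s-1)$ it equals $4s-2-(3s-1)/(4s^2-3s)$, so $\mu<1/(s-1)$. Equation (13) now gives $g_c\ge s^2-s+s/(1+\mu)>s^2-1$ for all $s>1$. Together with the upper bound,

$$\boxed{\,s^2-1<g_c(s)\le s^2+\frac1{s-1}\qquad(s\ge2).\,}\tag{17}$$

At $s=4$, for example, the threshold lies in $3.40<s'<3.58$.

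At $s=3/2$, Eq. (16) gives $\mu<7/5$, so $g_c>11/8$. Appendix A shows that $g_c\le11/4$. The threshold thus lies in $0.77<s'<1.24$, which contains the numerical value of Ref. [8].

### 3.3 Effective potential

Fix $\delta_{\max}$ and $k_0$, let $|\delta|\le\delta_{\max}$, and take $s$ large. The constants in this subsection depend only on $\delta_{\max}$ and $k_0$. We have $\Delta=\delta(2s+1-\delta)=O(s)$ and $\zeta=s+O(1)$. Define

$$\begin{gathered}
\nu=\delta\left(1-\frac1{4s}\right),\qquad \lambda=2s+\frac52-\delta,\qquad u=4e^{-2R},\qquad z=\lambda u,\\
U(R)=\tfrac12z^2-2\nu z .
\end{gathered}\tag{18}$$

We will enclose $H+2s^2$ between two operators on a half-line $R>R_0$,

$$h_\pm=-\tfrac12\partial_R^2+U(R)\pm Cs^{-2}(z+z^4).\tag{19}$$

Here $R_0$ is a large constant, where $h_+$ has a Dirichlet and $h_-$ a Neumann condition. Precisely, if $\mathcal N(\cdot,E)$ counts the levels below $E$, we show that

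$$\mathcal N(h_+,E)\le\mathcal N(H+2s^2,E)\le\mathcal N(h_-,E)\qquad(E\le k_0^2).\tag{20}$$

The same argument applies with a hard wall at any $R=L>R_0$. We use the error scale $\rho=u/s+s^2u^4$. It is comparable to $s^{-2}(z+z^4)$ and dominates both $u^2$ and $su^3$.

**Lower bound on the energy.** Take $\kappa=0$ in Eq. (9). Then $\mathbf X$ has no $R$ component, so Eq. (7) holds at each fixed $R$:

$$Q[\psi]=\tfrac12\|\partial_R\psi\|^2+\int Q_R\,dR,\qquad Q_R=\tfrac12\|\nabla_\perp\psi-\mathbf X\psi\|^2+\int\mathcal E\psi^2\,d\xi\,d\eta .$$

Put $B=g+\zeta/2=s^2+(\frac32-2\delta)s+O(1)$. Equation (10) becomes

$$e_0=-\Delta w+Bvw,\qquad e_1=-\Delta w+[B+O(s)]w^2,\qquad e_2=-\Delta w+[B+O(s)]v^2 .$$

Extend $\psi$ by zero to the whole $(\xi,\eta)$ plane, and write $\psi=f(R)\Phi+\psi_\perp$ with $\psi_\perp$ orthogonal to $\Phi$. For $\mathbf X_\Phi=\nabla_\perp\ln\Phi$, the dimer gap and Eq. (6) give

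$$\tfrac12\|\nabla_\perp\psi-\mathbf X_\Phi\psi\|^2\ge(2s-1)\|\psi_\perp\|^2,\qquad |\mathbf X-\mathbf X_\Phi|^2=4\zeta^2(\omega_1w^2+\omega_2v^2).$$

For a constant $\Lambda$, keep only a fraction $2\Lambda/(2s-1)$ of the square in $Q_R$, and apply $|\mathbf a-\mathbf b|^2\ge\frac12|\mathbf a|^2-|\mathbf b|^2$ to it. Since $v\ge w+w^2$, we obtain

$$Q_R\ge\langle\psi,N\psi\rangle+\Lambda\|\psi_\perp\|^2,\qquad N=-2\Delta w+2Bw^2(1+\omega_0w)-C_\Lambda\, s\,w^2(1-\omega_0).$$

For large $s$, $N\ge\frac12s^2w^2-C_0$ on the whole plane, with $C_0$ independent of $\Lambda$. Choose $\Lambda=C_0+k_0^2+1$, so that $N+\Lambda-E\ge1$. Completing the square in $\psi_\perp$ gives

$$Q_R-E\|\psi\|^2\ge\left(\overline N-\operatorname{Var}N-E\right)f^2,\tag{21}$$

where the mean and variance are taken with weight $\Phi^2$.

To evaluate them, let $c=\cosh a\cosh b$. Beta integrals give $\overline{c^n}=1+n/(2s)+O(s^{-2})$ and $\overline{(c-1)^jc^n}=O(s^{-j})$. Both $r-1$ and $1-\omega_0$ lie between $0$ and $2(c-1)$. For $u\le1$,

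$$w=\frac{uc}{1+ur/2+u^2/16}=uc-\tfrac12u^2cr+O(u^3c^3).$$

In $\overline N$, the terms $-2Bu^3$ and $+2Bu^3$ from $w^2$ and $w^3$ cancel. What remains is

$$\begin{aligned}
\overline N&=-2\Delta\left(1+\frac1{2s}\right)u+\left[2B\left(1+\frac1s\right)+\Delta\right]u^2+O(\rho)\\
&=-[4s\delta+2\delta(2-\delta)]u+[2s^2+(5-2\delta)s]u^2+O(\rho)=U(R)+O(\rho).
\end{aligned}$$

If $N_0$ is the value of $N$ at $a=b=0$, then

$$|N-N_0|\le C(su+s^2u^2)(c-1)c^2 .\tag{22}$$

Hence $\operatorname{Var}N=O\big((u+su^2)^2\big)=O(\rho)$.

For $R<R_0$ we have $w\ge\operatorname{sech}^2R_0$. Thus $N\ge E$ there once $s$ is large, and this region can be dropped. Also $\|\partial_R\psi\|^2\ge\int f'^2$. By Eq. (21), $Q[\psi]-E\|\psi\|^2$ is at least the quadratic form of $h_--E$ evaluated on $f$. The min-max principle gives the right inequality in Eq. (20).

**Upper bound on the energy.** Let $\Phi_R$ be the normalized multiple of

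$$\chi(a/R)\,\chi(b/R)\,\Phi\,\Xi,\qquad \Xi=\left[\frac{(p-q)(p+r)}{p^2-1}\right]^\zeta .$$

The smooth cutoff $\chi$ equals one on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Since $\nabla_\perp\ln(\Phi\Xi)=\mathbf X$, only the cutoff contributes to the square in $Q_R$.

Put $\Sigma=\sinh^2a+\sinh^2b$, so that $|r-q|\le qr-1=\Sigma\le c^2-1$. On the support of $\Phi_R$,

$$|\ln\Xi|+|\partial_R\ln\Xi|\le Csu\Sigma\le Cse^{-R}\ln c .$$

For large $R_0$ it follows that $\Xi^2\le c^s$ and $|\Xi^2-1|\le Csu\Sigma c^s$. The moment bounds $O(s^{-j})$ remain valid with the extra factor $c^s$. This has four consequences.

- All cutoff terms are $O(e^{-sR/8})$, which is $O(\rho)$.
- By Eq. (22), replacing the weight $\Phi^2$ by $\Phi_R^2$ changes the mean of $N$ by $O(u^2+su^3)$.
- On the support, $\mathcal E-N=O\big((sw^2+s^2w^3)(1-\omega_0)+s^2w^4\big)$, whose mean is $O(\rho)$.
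- The diagonal correction $\|\partial_R\Phi_R\|^2$ is $O(u^2)$.

For $f(R_0)=0$ we therefore have $Q[f\Phi_R]=\int\{\frac12f'^2+[U+O(\rho)]f^2\}\,dR$. The map $f\mapsto f\Phi_R$ preserves the norm, so the left inequality in Eq. (20) follows.

### 3.4 Scattering

Equation (20) also bounds the phase shift. For $0<k\le k_0$, choose large $L$ with $kL+\vartheta\in\pi\mathbb Z$. Subtract $\Phi_R\sin(kR+\vartheta)$ from the scattering solution, cut off the remainder between $L-1$ and $L$, and add the subtracted term back. The result vanishes at $R=L$ and solves the Schrödinger equation up to an error exponentially small in $L$.

With a wall at $L$, some level of $H+2s^2$, say the $j$th, is therefore exponentially close to $k^2/2$. Let $\vartheta_\pm$ be the phase shifts of $h_\pm$, with branches fixed by counting nodes. Equation (20) and Sturm's oscillation theorem give

$$kL+\vartheta_+-o(1)\le j\pi\le kL+\vartheta_-+o(1).$$

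Letting $L\to\infty$, we conclude that $\vartheta$ lies in $[\vartheta_+,\vartheta_-]$ modulo $\pi$.

It remains to compare $h_\pm$ with the Morse problem on the full line [15]. Its regular solution is $f_M=z^{-1/2}W_{\nu,ik/2}(z)$, where $W$ is the Whittaker function. As $z\to0$ [16],

$$f_M\simeq\frac{\Gamma(-ik)}{\Gamma(\frac12-\nu-\frac{ik}2)}z^{ik/2}+\frac{\Gamma(ik)}{\Gamma(\frac12-\nu+\frac{ik}2)}z^{-ik/2}.$$

At $k=0$ this becomes $-[\ln z+\psi^{(0)}(\frac12-\nu)+2\gamma]/\Gamma(\frac12-\nu)$. The Morse levels are $-2(\nu-n-\frac12)^2$, for integers $0\le n<\nu-\frac12$.

Take $R_0$ and a constant $z_1$ so large that, for $z_1\le z\le z(R_0)$, the potentials in Eq. (19) exceed $E+z^2/8$. Let $f_\pm$ solve $h_\pm f_\pm=Ef_\pm$ with the boundary condition at $R_0$, normalized to one at $z_1$. In this barrier they are convex and increasing in $R$. Hence $0\le f_\pm\le1$ there, and $f_\pm'(R_0)$ is bounded.

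The function $f_M$ and its derivative are $O(z^Ce^{-z/2})$ in the barrier, and $z(R_0)$ is proportional to $s$. Integrating the derivative of the Wronskian of $f_M$ and $f_\pm$ across the barrier shows that their logarithmic derivatives at $z_1$ differ by $O(s^{-2})$. This holds uniformly for bounded $E$.

Beyond the barrier, write $z=z_1e^{-2\varrho}$. The potentials then differ by $O(s^{-2}e^{-2\varrho})$. By Volterra iteration, the coefficients $P,P'$ in the asymptotic form $P\cos k\varrho+P'\sin(k\varrho)/k$ agree to $O(s^{-2})$, uniformly for $0\le k\le k_0$. The same estimate holds for the logarithmic derivative at $z_1$ of the decaying solution at negative energy.

At $k=0$, the Morse value of $P'$ is proportional to $1/\Gamma(\frac12-\nu)$, which has simple zeros at $\nu=n+\frac12$. Outside $O(s^{-2})$ neighbourhoods of these points, $P'$ keeps its sign as either problem $h_\pm$ is deformed into the Morse problem. The zero-energy solutions then have equally many nodes, so all three operators have equally many bound states.

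By Eq. (20), this is also the number of tetramers. That number is monotone in $s'$. Hence, for each fixed $n=0,1,2,\dots$, the $(n+1)$th tetramer leaves the dimer-dimer threshold at

$$\boxed{\,s'_n=s-\left(n+\tfrac12\right)\left(1+\frac1{4s}\right)+O(s^{-2}).\,}\tag{23}$$

Now let $\delta$ range over a compact set containing none of the points $n+\frac12$. Then $k^2P^2+P'^2$ is bounded away from zero, and $\vartheta_\pm$ differ from the Morse phase by $O(ks^{-2})$. Uniformly in such $\delta$ and in $0<k\le k_0$, we obtain

$$\mathcal S(k)=-(4\lambda)^{-ik}\,\frac{\Gamma(1+ik)}{\Gamma(1-ik)}\,\frac{\Gamma(\frac12-\nu-\frac{ik}2)}{\Gamma(\frac12-\nu+\frac{ik}2)}\left[1+O(ks^{-2})\right],\tag{24}$$

$$\boxed{\,a_D=\tfrac12\ln(8s+10-4\delta)+\gamma+\tfrac12\,\psi^{(0)}\!\left(\tfrac12-\delta+\frac{\delta}{4s}\right)+O(s^{-2}).\,}\tag{25}$$

The complete list of tetramer energies is

$$E_n=-2s^2-2\left(\nu-n-\tfrac12\right)^2+O(s^{-2}),\qquad 0\le n<\nu-\tfrac12 .\tag{26}$$

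The poles of the digamma function in Eq. (25) are the resonances of Eq. (23).

These formulas can be compared with three other results. At $\delta=0$, Eq. (25) gives $a_D=\frac12[\gamma+\ln2s+5/(4s)]+O(s^{-2})$. This agrees with the exact Eq. (5), which was not used in the derivation. Next, Eq. (23) gives $g_c=s^2-\frac12+O(1/s)$, at the centre of the interval in Eq. (17).

Finally, at $s=1.5$ the explicit terms of Eq. (23) give $s'_0=11/12\approx0.92$, close to the resonance near $0.9$ reported in Ref. [8]. This last comparison is an extrapolation, since we have not computed the constant in $O(s^{-2})$. The rigorous statement at $s=1.5$ is the interval of Section 3.2.

## 4 Summary and Extension

We have obtained analytical results for the sinh-cosh model away from its integrable line. Trimers appear as soon as $s'<s$. Tetramers require a finite imbalance for $s\ge2$ and for $s=3/2$, so a range of couplings binds three particles but not four. For deep dimers, the resonance found in Ref. [8] is the first member of a ladder with spacing close to one in $s'$. The scattering amplitude along this ladder is known in closed form through order $1/s$.

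We have not bounded $g_c$ from above for $1<s<2$, except at $s=3/2$. Equation (8) reduces such bounds to three inequalities in one variable, so they could be pursued with better choices of the $F_i$. Collisions of excited dimers and clusters of more than two dimers remain open.

## Appendix A: Absence of a tetramer at $s=3/2$, $g=11/4$

We exhibit continuous functions $F_i$ that make all three $e_i$ in Eq. (8) non-negative. Let $\epsilon=|w-\frac12|$.

For $w\le\frac12$, take

$$F_0=2w,\qquad F_1=\tfrac32-5w+6w^2,\qquad F_2=\frac{3+3w-w^2}{2(1-w)} .$$

Then

$$\begin{gathered}
(1-w)e_0=4w^3(2-w),\qquad e_1=w\left(\tfrac14-\tfrac32\epsilon+40\epsilon^3\right),\\
(1-w)^2e_2=w\left(\tfrac7{32}-\tfrac{21}{16}\epsilon+\tfrac{45}8\epsilon^2+\tfrac{17}4\epsilon^3\right).
\end{gathered}$$

The arithmetic-geometric mean inequality gives $\frac18+\frac18+40\epsilon^3\ge3(5/8)^{1/3}\epsilon\ge\frac32\epsilon$, so $e_1\ge0$. The quadratic part of the last bracket has negative discriminant, so $e_2\ge0$.

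For $w\ge\frac12$, take

$$F_0=\frac{1+2w}{4(1-w)},\qquad F_1=\frac{1+2w}4,\qquad F_2=\frac{15+4w}{8(1-w)} .$$

These match the previous functions at $w=\frac12$, and they give

$$(1-w)e_0=3w^2+\tfrac54w-\tfrac12,\qquad e_1=\tfrac18-\epsilon+6\epsilon^2,\qquad (1-w)^2e_2=\tfrac74w^2+2w-\tfrac{85}{64}.$$

The first and third expressions are increasing and are positive at $w=\frac12$. The second has negative discriminant. By Eq. (7), $Q\ge0$. Hence there is no tetramer at $s=3/2$ for $s'\ge\sqrt3-\frac12\approx1.232$.
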